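\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Isotropic matroids and pairable graphs of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $k$-pairable if every perfect matching on every set of $2k$ of its vertices is a vertex-minor. Such a graph describes a quantum state, with one qubit per party, from which any $k$ disjoint pairs of parties can obtain EPR pairs by local operations and classical communication. The smallest previously known $k$-pairable states have on the order of $k^2$ qubits. We show that the least order of a $k$-pairable graph is $\Theta(k\log k)$. More generally, if $k/2\leq m\leq\binom{k}{2}$ then $\Theta(m\log(k^2/m))$ vertices are necessary and sufficient to obtain every graph with at most $m$ edges on every set of $k$ vertices. The graphs are found by constructing their isotropic matroids.
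\end{abstract}

\section{Introduction}

Our graphs are finite and simple, logarithms are to base $2$, and $\F$ denotes $GF(2)$. \emph{Local complementation} at a vertex replaces the subgraph induced by its neighbors with the complementary subgraph. A graph $H$ with $V(H)\subseteq V(G)$ is a \emph{vertex-minor} of $G$ if it is the result of applying local complementations and vertex deletions to $G$. The names of the vertices matter here: we must obtain $H$ itself, not just an isomorphic graph.

\begin{definition}
A graph $G$ with at least $2k$ vertices is \emph{$k$-pairable} if for every $K\subseteq V(G)$ with $|K|=2k$, every perfect matching on $K$ is a vertex-minor of $G$.
\end{definition}

The notion comes from a problem about quantum networks, introduced by Bravyi, Sharma, Szegedy and de Wolf~\cite{BSSW}. A state shared by $n$ parties is $k$-pairable if any $k$ disjoint pairs of parties, named after the state has been distributed, can be given EPR pairs by local operations and classical communication (LOCC). The most restrictive case is that of one qubit per party. A graph is $k$-pairable if and only if its graph state is $k$-pairable by protocols that use only Clifford operations and Pauli measurements~\cite{CMP}. How large must $n$ be?

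Bravyi et al.\ showed that $n=O(k\operatorname{polylog}k)$ is enough if each party holds ten qubits. With one qubit per party their construction, which is based on Reed--Muller codes, has $n=2^{3k}$. They asked whether such states could attain polynomial size, or even size $O(k\operatorname{polylog}k)$. Claudet, Mhalla and Perdrix~\cite{CMP} found $k$-pairable graphs with $O(k^3\log^3k)$ vertices. Cautr\`es, Claudet, Mhalla, Perdrix, Savin and Thomass\'e~\cite{CCMPST} reduced this to $O(k^2)$, and Ascoli, Frederickson, Frederickson, McFarland and Post~\cite{AFFMP} improved the constant; see also~\cite{CX}. The quadratic bounds are proved by obtaining \emph{all} graphs on $2k$ prescribed vertices, and that approach cannot do better than $k^2$~\cite{CMP}.

It turns out that matchings need far fewer vertices.

\begin{theorem}
\label{pair}
There is a constant $c$ such that the following hold for every $k\geq2$.
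\begin{enumerate}
\item Every $k$-pairable graph has at least $\frac16k\log k$ vertices.
\item For every $n\geq ck\log k$ there is a bipartite $k$-pairable graph with $n$ vertices.
\end{enumerate}
\end{theorem}

Thus one qubit per party suffices for $k=\Omega(n/\log n)$, and this is optimal for graph states and Clifford protocols. For arbitrary states and arbitrary LOCC protocols, Bravyi et al.~\cite{BSSW} proved that $k=O(n\log\log n/\log n)$. In that generality Theorem~\ref{pair} is optimal up to a factor $\log\log n$, which we do not remove.

Our second theorem covers the whole range between matchings and arbitrary graphs. Let $u(k,m)$ be the least $n\geq k$ for which some $n$-vertex graph $G$ has this property: every graph with at most $m$ edges, on every set of $k$ vertices of $G$, is a vertex-minor of $G$.

\begin{theorem}
\label{sparse}
If $k\geq2$ and $k/2\leq m\leq\binom{k}{2}$, then $u(k,m)=\Theta(m\log(k^2/m))$.
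\end{theorem}

The difficulty in both theorems is that the prescribed vertices may be anywhere in $G$. Whatever part of $G$ is intended to do the routing, some of its vertices may be among those we are required to keep. The third theorem says that this requirement is never expensive.

\begin{theorem}
\label{anywhere}
There is a constant $c$ with the following property. Let $J$ be a graph whose vertices include $1,\ldots,k$, where $k\geq2$, and let $n\geq c(|V(J)|+k\log k)$. Then there is an $n$-vertex graph $G$ such that for every vertex-minor $H$ of $J$ on $\{1,\ldots,k\}$ and all distinct $a_1,\ldots,a_k\in V(G)$, the image of $H$ under $i\mapsto a_i$ is a vertex-minor of $G$.
\end{theorem}

A state is \emph{$k$-stabilizer universal} if every stabilizer state on every $k$ of its qubits can be obtained by LOCC. It was left open in~\cite{CCMPST} whether a $k$-pairable state can fail to be $2k$-stabilizer universal.

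\begin{corollary}
\label{separate}
For every sufficiently large $k$, some $k$-pairable graph state is not $2k$-stabilizer universal.
\end{corollary}

Our approach shares its setting with the work of Brijder and Traldi~\cite{BT} on connectivity of isotropic matroids. They study a local equivalence class through a single binary matroid, in which neighborhoods appear as transverse circuits, and a set of vertices has deficient cut-rank exactly when its vertex triples contain such a circuit. We use this correspondence to give a necessary condition for pairability (Proposition~\ref{obstacle}). To construct graphs, we write down linear functionals whose dependencies give transverse circuits, and only afterward pass to a graph. A switching network supplies functionals that can express every matching, but they have many small dependencies, and a pairable graph cannot have small transverse circuits. Most of our work goes into removing these circuits at the cost of a constant factor. One step is probabilistic, and we make no attempt to optimize constants.

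Section~\ref{defs} recalls the necessary facts about isotropic matroids. In Section~\ref{boards} we state a general result, Theorem~\ref{main}. Its two ingredients are developed in Sections~\ref{codes} and~\ref{handles}, and combined in Section~\ref{mainproof}. The results stated above are deduced in Sections~\ref{deduce} and~\ref{states}.

\section{Definitions and notation}
\label{defs}

Let $G$ be a graph with vertex set $V$ and adjacency matrix $A$. Its \emph{isotropic matroid} $M[IAS(G)]$, introduced by Traldi~\cite{T}, is represented over $\F$ by $\begin{pmatrix}I&A&A+I\end{pmatrix}$. The three columns belonging to a vertex $r$ are called $\phi(r)$, $\chi(r)$ and $\psi(r)$, in this order, and they form the \emph{vertex triple} of $r$. A \emph{subtransversal} contains at most one element of each vertex triple, and a \emph{transverse circuit} is a subtransversal that is a circuit.

We record a subtransversal as a pair $(a,b)\in\F^V\times\F^V$. The value of $(a_r,b_r)$ is $(0,1)$ for $\phi(r)$, $(1,0)$ for $\chi(r)$, $(1,1)$ for $\psi(r)$, and $(0,0)$ if the triple is missed. The corresponding columns sum to $Aa+b$. Hence the subtransversals that are disjoint unions of transverse circuits form the subspace
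\[
L(G)=\{(a,Aa)\mid a\in\F^V\}.
\]

\begin{definition}
Two subspaces of $\F^V\times\F^V$ are \emph{equivalent} if one is mapped onto the other by applying, for each $r\in V$, some invertible linear map to the pair $(a_r,b_r)$.
\end{definition}

The six invertible maps available at $r$ are just the permutations of its vertex triple.

\begin{definition}
Let $L$ be a subspace of $\F^V\times\F^V$, let $K\subseteq V$, and let $T$ assign a nonzero element $T_r\in\F^2$ to each $r\in V-K$. The corresponding \emph{minor} of $L$ on $K$ is
\[
L/T=\{(a|_K,b|_K)\mid(a,b)\in L\text{ and }(a_r,b_r)\in\{0,T_r\}\text{ for all }r\in V-K\}.
\]
\end{definition}

Notice that equivalent subspaces have the same minors, up to equivalence. We use the following basic theorem about isotropic systems.

\begin{theorem}
\label{bouchet}
(Bouchet~\cite{B1,B2}) Let $G$ be a graph, and let $K\subseteq V(G)$.
\begin{enumerate}
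\item Every minor of $L(G)$ on $K$ is equivalent to $L(H)$ for some graph $H$ on $K$.
\item A graph $H$ on $K$ is a vertex-minor of $G$ if and only if $L(H)$ is equivalent to a minor of $L(G)$ on $K$.
\end{enumerate}
\end{theorem}

Our lower bounds come from counting, as in~\cite{CMP}.

\begin{corollary}
\label{count}
An $n$-vertex graph has at most $6^n$ vertex-minors on a given set $K$.
\end{corollary}

\begin{proof}
There are $3^{n-|K|}$ choices of $T$, and each $L(G)/T$ is equivalent to at most $6^{|K|}$ subspaces. A graph $H$ is determined by $L(H)$.
\end{proof}

The \emph{cut-rank} $c_G(X)$ of $X\subseteq V$ is the rank of the submatrix $A[V-X,X]$. Brijder and Traldi~\cite[Sections 4 and 7]{BT} show that $c_G(X)=|X|$ if and only if the vertex triples of $X$ contain no transverse circuit. They also show that the vertical connectivity of $M[IAS(G)]$ is the least value of $2c_G(X)+1$ among sets with $c_G(X)<\min\{|X|,|V-X|\}$, or $|V|$ if there is no such set. These results identify the obstacle that our construction has to overcome.

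\begin{proposition}
\label{obstacle}
If $G$ is $k$-pairable, then it has no transverse circuit of size $\leq k$, and the vertical connectivity of $M[IAS(G)]$ is at least $\min\{|V|,2k+1\}$.
\end{proposition}

\begin{proof}
Let $X\subseteq V$ and $s=\min\{|X|,|V-X|,k\}$. Some matching with $k$ edges has at least $s$ edges between $X$ and $V-X$. Cut-rank is unchanged by local complementation and is not increased by deletion, so $c_G(X)\geq s$. Both assertions follow from the results just quoted.
\end{proof}

The first assertion is known in a stronger form: transverse circuits must have size at least $2k$~\cite{CMP}.

\section{Boards and isotropic matroids}
\label{boards}

Unless we say otherwise, vector spaces are finite-dimensional over $\F$ and functionals are linear. If $v=(v_r)_{r\in V}$ is a family of functionals on $R$ and $S\subseteq V$, then $v_S$ denotes the subfamily indexed by $S$, and $\ker v_S$ is the subspace on which all of its members vanish. We use the same symbol for a functional or form and its restrictions.

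\begin{definition}
Let $\beta$ be a symmetric bilinear form on $R$, and let $v=(v_r)_{r\in V}$ be a family of functionals on $R$. Then $\Lambda(R,\beta,v)$ is the space of all $(a,b)\in\F^V\times\F^V$ for which there is an $x\in R$ with
\[
a_r=v_r(x)\text{ for all }r\in V\qquad\text{and}\qquad\sum_{r\in V}b_rv_r=\beta(x,\cdot).
\]
\end{definition}

For instance, if $R=\F^V$, the $v_r$ are the coordinates and $\beta$ has the adjacency matrix of $G$ as its matrix, then $\Lambda(R,\beta,v)=L(G)$.

\begin{lemma}
\label{forms}
Let $R$, $\beta$ and $v$ be as above.
\begin{enumerate}
\item If $\pi:R'\rightarrow R$ is a linear surjection, and $\beta'$ and $v'$ are obtained from $\beta$ and $v$ by composing with $\pi$, then $\Lambda(R',\beta',v')=\Lambda(R,\beta,v)$.
\item If $K,S\subseteq V$ are disjoint, then $\Lambda(\ker v_S,\beta,v_K)$ is a minor of $\Lambda(R,\beta,v)$ on $K$.
\item $\Lambda(R,\beta,v)$ is equivalent to $L(G)$ for some graph $G$ on $V$. If $\beta=0$ then $G$ may be chosen to be bipartite.
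\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because every $x\in R$ has a preimage, and two functionals on $R$ are equal if and only if their compositions with $\pi$ are equal.

For the second, let $T_r=(0,1)$ if $r\in S$, and $T_r=(1,0)$ if $r\notin K\cup S$. An element $(a,b)$ of $\Lambda(R,\beta,v)$ arising from $x$ contributes to the minor exactly when $x\in\ker v_S$ and $b$ vanishes outside $K\cup S$. Given $x$ and $b|_K$, suitable values $b|_S$ exist if and only if $\beta(x,\cdot)+\sum_{r\in K}b_rv_r$ lies in the span of $v_S$. That is, they exist if and only if this functional vanishes on $\ker v_S$.

For the third, suppose first that the $v_r$ span the dual space of $R$, and choose a basis $v_B$ among them. In the coordinates $v_B$, let $Q$ be the matrix of $\beta$ and let the rows of $C$ represent the other $v_r$. Write $z=b|_{V-B}$. The defining conditions become
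\[
a|_B=x,\qquad a|_{V-B}=Cx,\qquad b|_B=Qx+C^{\mathsf T}z,\qquad b|_{V-B}=z,
\]
with $x$ and $z$ arbitrary. Interchanging $a_r$ and $b_r$ for each $r\notin B$ gives the space of all pairs $(a,Aa)$, where
\[
A=\begin{pmatrix}Q&C^{\mathsf T}\\C&0\end{pmatrix}.
\]
Replacing each $b_r$ with $b_r+A_{rr}a_r$ removes the diagonal of $A$, and leaves $L(G)$ for a graph $G$. If $\beta=0$ then $G$ is bipartite.

If the $v_r$ do not span, adjoin functionals until they do. By assertion 2 with $S=\emptyset$, the original space is a minor of the enlarged one, so Theorem~\ref{bouchet} provides $G$. If $\beta=0$, use assertion 1 instead to replace $R$ with $R/\ker v_V$.
\end{proof}

\begin{definition}
A \emph{board} consists of a vector space $R$, a symmetric bilinear form $\beta$ on $R$, functionals $p=(p_1,\ldots,p_k)$ called \emph{ports}, and functionals $(\ell_y)_{y\in Y}$ called \emph{switches}. Its \emph{size} is $|Y|$. The board \emph{realizes} a graph $H$ on $\{1,\ldots,k\}$ if there is a set $P\subseteq Y$ such that $\Lambda(\ker\ell_P,\beta,p)$ is equivalent to $L(H)$. We say that the switches in $P$ are \emph{closed}.
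\end{definition}

\begin{theorem}
\label{main}
There is a constant $c$ with the following property. Suppose a board has $k\geq2$ ports and size $N$, and let $n\geq c(N+k\log k)$. Then there is an $n$-vertex graph $G$ such that for every graph $H$ realized by the board and all distinct $a_1,\ldots,a_k\in V(G)$, the image of $H$ under $i\mapsto a_i$ is a vertex-minor of $G$. If $\beta=0$ then $G$ may be chosen to be bipartite.
\end{theorem}

We build boards from classical switching networks. A \emph{network} is an acyclic digraph in which some vertices of indegree $0$ are designated as inputs, and some other vertices of outdegree $0$ as outputs. Its \emph{size} is its total number of vertices and arcs. Let $g$ be a map from a set of outputs to the set of inputs. The network \emph{routes} $g$ if it contains vertex-disjoint directed trees, one rooted at each input $i$ in the image of $g$, such that the outputs in the tree rooted at $i$ are exactly those of $g^{-1}(i)$.

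\begin{theorem}
\label{networks}
(\cite{P,V}) For every $s\geq2$ there are networks with $s$ inputs and $s$ outputs of the following three kinds.
\begin{enumerate}
\item A \emph{superconcentrator} of size $O(s)$. Given a set of outputs and an equally large set of inputs, it routes some bijection between them.
\item A \emph{generalized connector} of size $O(s\log s)$. It routes every map.
\item A \emph{generalizer} of size $O(s)$. Given integers $m_1,\ldots,m_s\geq0$ with sum at most $s$, it routes some map $g$ with $|g^{-1}(i)|=m_i$ for every input $i$.
\end{enumerate}
\end{theorem}

Suppose $D\geq s\geq2$. Attach a generalized connector to $s$ outputs of a superconcentrator with $D$ inputs. The result is a network of size $O(D+s\log s)$, with $D$ inputs and $s$ outputs, that routes every map. We call it a \emph{$(D,s)$-selector}.

To use a network in a board, introduce a variable $\xi_j\in\F$ for each vertex $j$. Take a switch $\xi_j$ for each vertex that is not an input, and a switch $\xi_i+\xi_j$ for each arc $ij$. To route $g$, close the switches of the arcs in the trees, and those of the vertices outside the trees. The resulting equations put no restriction on the input variables, and they determine all the other variables. An output $o$ carries the value of the input $g(o)$, or $0$ if $g(o)$ is undefined.

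We could apply Lemma~\ref{forms} directly to the ports and switches of such a board. However, a dependency $\sum b_rv_r=0$ gives an element $(0,b)$ of $\Lambda$. The switches $\xi_i$, $\xi_j$ and $\xi_i+\xi_j$ would therefore contain a transverse circuit, which Proposition~\ref{obstacle} forbids for $k\geq3$. In the next section we replace the switches with functionals of which any small set can be spared. In Section~\ref{handles} we prepare a perturbation that destroys their small dependencies.

\section{Protected switches}
\label{codes}

\begin{proposition}
\label{protect}
There is a positive integer $c_1$ with the following property. Let $(\ell_y)_{y\in Y}$ be functionals on $R$, and let $M$ be a positive integer with $|Y|\leq M$. Then there are a vector space $R'$, a linear map $\pi:R'\rightarrow R$ and functionals $(u_r)_{r\in V_1}$ on $R'$, with $|V_1|\leq c_1M$, such that the following holds. For every $P\subseteq Y$ and every $B\subseteq V_1$ with $|B|\leq M$, there is a set $S\subseteq V_1-B$ with
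\[
\pi(\ker u_S)=\ker\ell_P\qquad\text{and}\qquad\ker u_S\subseteq\ker u_B.
\]
\end{proposition}

The proof multiplies functions on algebraic curves, a technique used by Chudnovsky and Chudnovsky~\cite{CC} for multiplication in finite fields and by Chen and Cramer~\cite{ChC} for secure computation. The functions $z_1$ and $z_2$ below play the part of the erasure locators of coding theory. We use two sets of evaluation points, so that the equations at each set force the required vanishing at the other.

\begin{proof}
Let $t$ be the least number of the form $64^i$, $i\geq1$, with $t\geq M$. Then $t\leq64M$. The tower of Garcia and Stichtenoth~\cite{GS} provides, for every prime power $l$ and every $i\geq1$, a function field over $GF(l^2)$ with genus at most $l^i$ and at least $(l-1)l^i$ rational places. Taking $l=64$, we obtain a function field over $GF(2^{12})$ with genus at most $t$ and at least $63t$ rational places.

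Choose a rational place $\infty$ and pairwise disjoint sets $A_1$, $A_2$ and $Y$ of other rational places, where $|A_1|=|A_2|=17t$ and the third set is identified with the index set $Y$. For $j=1,2,3$ let $E_j$ be the space of functions that have no pole except at $\infty$, and pole order at most $5jt$ there. We need three facts; see~\cite{S}.

(\textit{i}) $E_1E_1\subseteq E_2$ and $E_1E_2\subseteq E_3$.

(\textit{ii}) A nonzero element of $E_3$ has at most $15t$ zeros.

(\textit{iii}) The values of an element of $E_1$ may be prescribed arbitrarily at any $3t$ rational places other than $\infty$. This follows from the Riemann--Roch theorem, as $5t-3t$ is at least twice the genus.

Regard $\F$ as a subfield of $GF(2^{12})$, and define the $\F$-vector space
\[
R'=\{(x,f,f_1,f_2)\in R\times E_3\times E_2\times E_2\mid f(y)=\ell_y(x)\text{ for all }y\in Y\}.
\]
Let $\pi$ be the projection to $x$. Fix a basis of $GF(2^{12})$ over $\F$. For each $j\in\{1,2\}$, each $\alpha\in A_j$ and each $\lambda\in GF(2^{12})$, the twelve coordinates of
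\begin{equation}
\label{local}
f(\alpha)-\lambda f_j(\alpha)
\end{equation}
are functionals on $R'$. These are the $u_r$, and we say that they are \emph{located at} $\alpha$. Their number is $34t\cdot2^{12}\cdot12$, which is at most $c_1M$ for an absolute constant $c_1$.

Now let $P$ and $B$ be given. Let $B_j$ be the set of places in $A_j$ at which a member of $B$ is located, so that $|B_j|\leq t$. By (\textit{iii}) there are $z_1,z_2\in E_1$ such that
\[
z_j=1\text{ on }B_j\cup(Y-P)\qquad\text{and}\qquad z_j=0\text{ on }B_{3-j}\cup P.
\]
Let $S$ index the coordinates of (\ref{local}) for $j\in\{1,2\}$, $\alpha\in A_j-B_j$ and $\lambda=z_j(\alpha)$. Then $S$ is disjoint from $B$.

If $(x,f,f_1,f_2)\in\ker u_S$, then $f-z_jf_j\in E_3$ has at least $16t$ zeros, so it is $0$ by (\textit{ii}). The converse is clear, and we conclude that $\ker u_S$ is the subspace of $R'$ defined by
\begin{equation}
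\label{product}
f=z_1f_1=z_2f_2.
\end{equation}

Suppose (\ref{product}) holds and $\alpha\in B_j$. As $z_{3-j}(\alpha)=0$, we have $f(\alpha)=0$. As $z_j(\alpha)=1$, it follows that $f_j(\alpha)=0$ too. Hence every functional located at $\alpha$ vanishes, and $\ker u_S\subseteq\ker u_B$.

If (\ref{product}) holds and $y\in P$, then $\ell_y(x)=f(y)=0$. Conversely, let $x\in\ker\ell_P$. Use (\textit{iii}) to choose $h\in E_1$ with $h(y)=\ell_y(x)$ for every $y\in Y$. Then $z_1z_2h$ also takes the value $\ell_y(x)$ at every $y\in Y$, so $(x,z_1z_2h,z_2h,z_1h)$ is an element of $R'$ that satisfies (\ref{product}). Consequently $\pi(\ker u_S)=\ker\ell_P$.
\end{proof}

\section{Handles}
\label{handles}

A \emph{handle} is a list $(i_1,i_2,i_3)$ of three coordinates of $\F^D$, not necessarily distinct. We also regard it as the functional $w\mapsto w_{i_1}+w_{i_2}+w_{i_3}$. It \emph{meets} a set $U$ of coordinates if one of its three entries lies in $U$. We write $\F^U$ for the subspace of vectors that vanish outside $U$. The next proposition rests on standard estimates for random sparse systems of linear equations.

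\begin{proposition}
\label{random}
Let $C$ and $D$ be positive integers, and put $C'=5000C$ and $\varepsilon=(600C')^{-2}$. Let $V$ be the disjoint union of $V_1$ and $V_2$, where
\[
|V_1|\leq CD,\qquad|V_2|\geq C'D\qquad\text{and}\qquad|V|\leq4C'D.
\]
Then there are handles $(h_r)_{r\in V}$ on $\F^D$ with these two properties.
\begin{enumerate}
\item Every subfamily with at most $\varepsilon D$ members is linearly independent.
\item Let $U$ be a set of at most $\varepsilon D$ coordinates, and let $S_2$ consist of those $r\in V_2$ for which $h_r$ does not meet $U$. Then for all but at most $D$ indices $r\in V_1$, the functional $h_r$ vanishes on $\ker h_{S_2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose all $3|V|$ entries uniformly and independently, and let $\delta=1/(100C)$. We estimate the probabilities that four statements fail.

(a) \emph{Each set of at most $\delta D$ coordinates is met by at most $D$ handles from $V_1$.} There are at most $2^D$ such sets, and a handle meets a given one with probability at most $3\delta$. The probability of failure is therefore at most
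\[
2^D\binom{CD}{D}(3\delta)^D\leq(6eC\delta)^D<0.17.
\]

(b) \emph{Each set of at most $\varepsilon D$ coordinates is met by at most $D$ handles from $V_2$.} In the same way, the probability of failure is at most $(24eC'\varepsilon)^D<0.17$.

(c) \emph{If $w\in\F^D$ has weight at least $\delta D/2$, then $h_r(w)=1$ for more than $D$ indices $r\in V_2$.} If $w$ has weight $\rho D$, then $h_r(w)=1$ with probability
\[
\tfrac12\left(1-(1-2\rho)^3\right)=\rho(3-6\rho+4\rho^2)\geq\tfrac34\rho.
\]
So the number of such $r\in V_2$ is a binomial variable with mean $\mu\geq3\delta C'D/8>16D$. By Chernoff's inequality it is at most $\mu/2$ with probability at most $e^{-\mu/8}\leq e^{-2D}$. The probability of failure is at most $(2e^{-2})^D<0.28$.

(d) \emph{Property 1 holds.} If $t$ given handles sum to $0$, then their $3t$ entries can be matched in equal pairs. There are at most $(3t)^{3t/2}$ matchings, so this has probability at most $(3t/D)^{3t/2}$. The probability of failure is at most
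\[
\sum_{1\leq t\leq\varepsilon D}\left(\frac{4eC'D}{t}\right)^t\left(\frac{3t}{D}\right)^{3t/2}\leq\sum_{t\geq1}\left(57C'\sqrt{\varepsilon}\right)^t<0.11.
\]

The four bounds sum to less than $1$, so we may choose handles that satisfy all four statements. Let $U$ and $S_2$ be as in property 2, and let $X=\ker h_{S_2}$. By (b), $|V_2-S_2|\leq D$. By (c), then, every element of $X$ has weight less than $\delta D/2$. Let $U'$ be the set of coordinates that do not vanish identically on $X$. The average weight of an element of $X$ is $|U'|/2$, so $|U'|<\delta D$. A handle that does not meet $U'$ vanishes on $X$, and property 2 follows from (a).
\end{proof}

\section{Theorem \ref{main}}
\label{mainproof}

Let the given board have space $R$, form $\beta$, ports $p_1,\ldots,p_k$ and switches $(\ell_y)_{y\in Y}$, where $|Y|=N$. Every vertex of $G$ will have a handle, and a selector will connect the handles of $a_1,\ldots,a_k$ to the ports.

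\subsection{The graph}

Consider an integer $D\geq N+3k\log k$, to be specified in a moment. Take a $(D,3k)$-selector, with outputs $o(i,j)$ for $1\leq i\leq k$ and $1\leq j\leq3$. Let $\widetilde R$ be the space of pairs $(x,\xi)$, where $x\in R$, $\xi$ assigns an element of $\F$ to each vertex of the selector, and
\[
p_i(x)=\xi_{o(i,1)}+\xi_{o(i,2)}+\xi_{o(i,3)}\qquad\text{for }1\leq i\leq k.
\]
Let $\widetilde\ell$ be the family of functionals on $\widetilde R$ that consists of the original switches, the switches of the selector, and the $D$ input variables of the selector. It has at most $c_2D$ members, where $c_2$ is an absolute positive integer.

Put $C=c_1c_2$, and let $C'$ and $\varepsilon$ be as in Proposition~\ref{random}. These too are absolute constants. We now take
\[
D=\left\lfloor\frac{n}{2C'}\right\rfloor.
\]
If the constant $c$ of Theorem~\ref{main} is large enough, then $D\geq N+3k\log k$ and $\varepsilon D\geq3k$.

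Apply Proposition~\ref{protect} to $\widetilde R$ and $\widetilde\ell$, with $M=c_2D$. We obtain $\pi:R'\rightarrow\widetilde R$ and $(u_r)_{r\in V_1}$, where $|V_1|\leq CD$. Let $V_2$ be a set of $n-|V_1|$ new indices, put $V=V_1\cup V_2$, and let $u_r=0$ for $r\in V_2$. As $2C'D\leq n\leq4C'D$, Proposition~\ref{random} provides handles $(h_r)_{r\in V}$.

For $\zeta\in R'$ let $x(\zeta)\in R$ be the first component of $\pi(\zeta)$, and let $w(\zeta)\in\F^D$ be the vector of input variables of $\pi(\zeta)$. Define
\[
v_r(\zeta)=u_r(\zeta)+h_r(w(\zeta))\qquad\text{and}\qquad\beta'(\zeta,\zeta')=\beta(x(\zeta),x(\zeta')).
\]
By Lemma~\ref{forms} there is a graph $G$ on $V$ such that $L(G)$ is equivalent to $\Lambda(R',\beta',v)$. It has $n$ vertices, and if $\beta=0$ we may choose it to be bipartite.

\subsection{The vertex-minors}

Suppose that closing the switches in $P\subseteq Y$ realizes $H$, and let $K=\{a_1,\ldots,a_k\}$ be a set of $k$ vertices of $G$. Let $U$ be the set of entries of the handles $h_{a_1},\ldots,h_{a_k}$. Then $|U|\leq3k\leq\varepsilon D$.

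Let $\widetilde P$ index the following members of $\widetilde\ell$: the switches in $P$, the input variables outside $U$, and switches of the selector that route the $j$th entry of $h_{a_i}$ to the output $o(i,j)$ for all $i$ and $j$. With these switches closed, the variables of the selector are determined by its inputs. Consequently $\ker\widetilde\ell_{\widetilde P}$ may be identified with
\begin{equation}
\label{solutions}
\{(x,w)\in\ker\ell_P\times\F^U\mid p_i(x)=h_{a_i}(w)\text{ for }1\leq i\leq k\}.
\end{equation}
The functionals $h_{a_i}$ are linearly independent, and they involve only coordinates in $U$. Hence the projection from (\ref{solutions}) to $\ker\ell_P$ is surjective.

Let $S_2$ consist of the $r\in V_2$ whose handles do not meet $U$, and let $X=\ker h_{S_2}$. Notice that $\F^U\subseteq X$. Let $B$ consist of the $r\in V_1$ for which $h_r$ does not vanish on $X$. Proposition~\ref{random} gives $|B|\leq D\leq M$. Each $h_{a_i}$ is nonzero on $\F^U$, so
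\[
K\cap S_2=\emptyset\qquad\text{and}\qquad K\cap V_1\subseteq B.
\]
Proposition~\ref{protect} now provides a set $S_1\subseteq V_1-B$ such that the space $Z=\ker u_{S_1}$ satisfies
\begin{equation}
\label{Z}
\pi(Z)=\ker\widetilde\ell_{\widetilde P}\qquad\text{and}\qquad Z\subseteq\ker u_B.
\end{equation}
The set $S=S_1\cup S_2$ is disjoint from $K$, and every handle indexed by $S$ vanishes on $X$.

We claim that $\ker v_S=Z$. Suppose $\zeta\in\ker v_S$. For $r\in S_2$ we have $h_r(w(\zeta))=v_r(\zeta)=0$, so $w(\zeta)\in X$. For $r\in S_1$ it follows that $u_r(\zeta)=v_r(\zeta)=0$, so $\zeta\in Z$. Conversely, suppose $\zeta\in Z$. By (\ref{solutions}) and (\ref{Z}), $w(\zeta)\in\F^U\subseteq X$. Hence both terms of $v_r(\zeta)$ vanish for every $r\in S$. This proves the claim.

Each $u_{a_i}$ vanishes on $Z$, because $a_i$ lies in $B$ or in $V_2$. Therefore
\[
v_{a_i}(\zeta)=h_{a_i}(w(\zeta))=p_i(x(\zeta))\qquad\text{for all }\zeta\in Z.
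\]
Moreover $\zeta\mapsto x(\zeta)$ maps $Z$ onto $\ker\ell_P$. If we identify $a_i$ with $i$, the first assertion of Lemma~\ref{forms} gives
\[
\Lambda(\ker v_S,\beta',v_K)=\Lambda(\ker\ell_P,\beta,p).
\]
The left side is a minor of $\Lambda(R',\beta',v)$, by the second assertion of that lemma. The right side is equivalent to $L(H)$. According to Theorem~\ref{bouchet}, the image of $H$ on $K$ is a vertex-minor of $G$. \qed

\section{Theorems \ref{pair}, \ref{sparse} and \ref{anywhere}}
\label{deduce}

For each of the three upper bounds, it remains only to describe a suitable board.

\subsection{Theorem \ref{pair}}

A set of $2k$ vertices has $1\cdot3\cdots(2k-1)\geq k!\geq k^{k/2}$ perfect matchings. By Corollary~\ref{count}, a $k$-pairable graph with $n$ vertices has $6^n\geq k^{k/2}$, and hence $n\geq\frac16k\log k$.

For the upper bound take $R=\F^k$ and $\beta=0$, with no switches and with $2k$ ports $p_{2i-1}(x)=p_{2i}(x)=x_i$. Then $\Lambda(R,0,p)$ is defined by the equations $a_{2i-1}=a_{2i}$ and $b_{2i-1}=b_{2i}$. Interchanging $a_{2i}$ and $b_{2i}$ for every $i$ gives $L(H)$, where $H$ is the matching with edges $\{2i-1,2i\}$. Every perfect matching on $2k$ vertices is an image of $H$, so Theorem~\ref{main} gives the required bipartite graphs. \qed

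\subsection{Theorem \ref{sparse}}

Let $q$ be the number of graphs with at most $m$ edges on a fixed set of $k$ vertices. Then $q\geq2^m$ and $q\geq\left(\binom k2/m\right)^m\geq(k^2/(4m))^m$, so $q^3\geq(k^2/m)^m$. The lower bound follows from Corollary~\ref{count}.

For the upper bound let $s=\lceil k^2/m\rceil$, so that $3\leq s\leq2k$. Divide $\{1,\ldots,k\}$ into $d=\lceil k/s\rceil$ groups of size at most $s$. Then $d\leq3k/s$, and hence $d^2s\leq9m$. Put $t=\max\{2,d^2+\lfloor m/s\rfloor\}$. As $s\leq4m$, we have $ts\leq10m$.

The ports of our board are $k$ free variables $x_1,\ldots,x_k$. Take $2s$ copies of a generalizer with $t$ inputs and $t$ outputs. The $2s$ copies of one input or output form a \emph{bundle}. Assign one input bundle to each of the $d^2$ ordered pairs of groups. Identify its first $s$ variables with the ports of the first group and its last $s$ variables with the ports of the second group, padding with zeros if necessary. The variables of the other input bundles are $0$.

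Use each output bundle as the set of inputs of a generalized connector with $2s$ outputs. Group the outputs of each connector into $s$ pairs. Let $R$ be the space of assignments $\xi$ to all the variables, subject to these identifications, and let
\[
\beta(\xi,\xi')=\sum_{\{o,o'\}}\left(\xi_o\xi'_{o'}+\xi_{o'}\xi'_o\right),
\]
where the sum is over all $ts$ pairs. The switches are those of the networks. The board has size $O(ts\log s)=O(m\log(k^2/m))$.

Let $H$ be a graph on $\{1,\ldots,k\}$ with at most $m$ edges. Classify each edge $ij$, $i<j$, by the ordered pair of groups containing $i$ and $j$. Divide each class into as few batches of at most $s$ edges as possible. There are at most $t$ batches in all. Using the same routing in every copy of the generalizer, give each batch its own output bundle, which carries the ports of the two relevant groups. In the connector attached to this bundle, route the two ends of each edge of the batch to a separate pair of outputs. All remaining outputs carry $0$.

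If $P$ is the resulting set of closed switches, then the ports give an isomorphism from $\ker\ell_P$ to $\F^k$. Under this isomorphism $\beta$ becomes $\sum_{ij\in E(H)}(x_ix'_j+x_jx'_i)$. Hence $\Lambda(\ker\ell_P,\beta,p)=L(H)$, and the board realizes $H$.

Finally, $k\log k=O(m\log(k^2/m))$. Indeed, if $m\leq k^{3/2}$ then $m\geq k/2$ and $\log(k^2/m)\geq\frac12\log k$; and if $m>k^{3/2}$ then $k\log k\leq2m$ and $\log(k^2/m)>1$. The upper bound follows from Theorem~\ref{main}. \qed

\subsection{Theorem \ref{anywhere}}

Let $A$ be the adjacency matrix of $J$, and let $W=V(J)-\{1,\ldots,k\}$. Take $R=\F^{V(J)}\times\F^W$, with
\[
\beta((x,z),(x',z'))=x^{\mathsf T}Ax'+\sum_{j\in W}z_jz'_j.
\]
The ports are $x_1,\ldots,x_k$, and the switches are $x_j$, $z_j$ and $x_j+z_j$ for $j\in W$. This board has size at most $3|V(J)|$.

Let $H$ be a vertex-minor of $J$ on $\{1,\ldots,k\}$, and choose $T$ so that $L(H)$ is equivalent to $L(J)/T$. Close $x_j$ and $z_j$ if $T_j=(0,1)$, close $z_j$ if $T_j=(1,0)$, and close $x_j+z_j$ if $T_j=(1,1)$. An element of the resulting space $\ker\ell_P$ is determined by $x$, which is subject only to $x_j=0$ when $T_j=(0,1)$. On this space, the equation $\beta((x,z),\cdot)=\sum b_ip_i$ says that $(Ax)_i=b_i$ for $1\leq i\leq k$, that $(Ax)_j=0$ when $T_j=(1,0)$, and that $(Ax)_j=x_j$ when $T_j=(1,1)$. These are exactly the conditions that define $L(J)/T$. So the board realizes $H$, and Theorem~\ref{main} applies. \qed

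\section{Pairable states that are not universal}
\label{states}

We close with the proof of Corollary~\ref{separate}. The \emph{graph state} of a graph $H$ with $s$ vertices is the stabilizer state
\[
|H\rangle=2^{-s/2}\sum_{x\in\F^{V(H)}}(-1)^{\sum_{ij\in E(H)}x_ix_j}|x\rangle.
\]
Corollary~\ref{count} does not apply to arbitrary LOCC protocols, so we use a dimension count of the kind introduced in~\cite{BSSW}.

\begin{proposition}
\label{dimension}
If an $n$-qubit state $|\Psi\rangle$ is $s$-stabilizer universal, where $s\geq2$, and $t=\binom s2$, then $2^t\leq(t+1)^{3n}$.
\end{proposition}

\begin{proof}
Fix a set $K$ of $s$ qubits, and let $H$ be a graph on $K$. Choose a branch of nonzero probability in a protocol that produces $|H\rangle$, and project the systems outside $K$ onto suitable basis vectors. After rescaling we obtain
\[
|H\rangle=(M_1\otimes\cdots\otimes M_n)|\Psi\rangle,
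\]
where $M_r$ is a complex $2\times2$ matrix for $r\in K$ and a $1\times2$ matrix otherwise. As $M_r$ varies, the powers $M_r^{\otimes t}$ span a space of dimension at most $\binom{t+3}{3}\leq(t+1)^3$. Hence the $2^t$ vectors $|H\rangle^{\otimes t}$ lie in a space of dimension at most $(t+1)^{3n}$.

If $H\neq H'$ then $\langle H|H'\rangle$ is the average of $(-1)^{q(x)}$, where $q$ is a quadratic form whose associated alternating form has rank at least $2$. The absolute value of this average is at most $\frac12$. The Gram matrix of the vectors $|H\rangle^{\otimes t}$ therefore has diagonal entries $1$ and off-diagonal entries of absolute value at most $2^{-t}$. It is strictly diagonally dominant, so the vectors are linearly independent.
\end{proof}

By Proposition~\ref{dimension}, a $2k$-stabilizer universal state has $\Omega(k^2/\log k)$ qubits. Theorem~\ref{pair} provides $k$-pairable graph states with $O(k\log k)$ qubits, and Corollary~\ref{separate} follows.

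\end{document}
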